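\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\def\G{\Gamma}
\def\f{\noindent}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\PO{{\rm P}\Omega}
\def\mb{{\mathcal B}}
\def\mz{{\mathbb Z}}
\def\mf{{\mathbb F}}
\def\demo{\noindent{\bf Proof}\hskip10pt}
\def\qed{\hfill$\Box$\vspace{3mm}}

\begin{document}

\title{Semiregular automorphisms of locally primitive digraphs and pentavalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-identity permutation is {\em semiregular} if its cycles have equal length. In 2007, Giudici and Xu proved that every vertex-transitive locally quasiprimitive graph has a semiregular automorphism. We extend their theorem to digraphs. In particular, Maru\v si\v c's semiregularity problem has a positive answer for arc-transitive digraphs of prime out-valency or out-valency four, and for vertex- and edge-transitive graphs of valency twice a prime or eight. We then consider the two smallest open cases of the problem, graphs of valency five and digraphs of out-valency four, and describe the automorphism group of any counterexample. This settles valency five for all but two arc-types, which remain open.
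\end{abstract}

\section{Introduction}

This paper concerns conditions on the local action of a vertex-transitive digraph that force a {\em semiregular} automorphism, that is, a non-identity automorphism whose cycles all have the same length. Graphs are regarded as symmetric digraphs.

In 1981, Maru\v si\v c~\cite{M} asked whether every finite vertex-transitive digraph has a semiregular automorphism. This question led to the Polycirculant Conjecture (see \cite{AAS,Seven}). Freedman and Lee~\cite{FL} recently answered it in the negative with arc-transitive graphs of valency $63$. The problem is now to find out where the answer is positive.

For graphs, Giudici and Xu~\cite{GX} gave a positive answer whenever the local action is {\em quasiprimitive}, meaning that all its non-trivial normal subgroups are transitive. This covers arc-transitive graphs of prime valency. Arc-transitive graphs of valency $8$ and $2p$ ($p$ a prime) were treated in \cite{V} and \cite{GV}. Much less is known for digraphs: Giudici, Morgan, Poto\v cnik and Verret~\cite{GMPV} settled out-valency at most three. In a locally quasiprimitive graph, a normal subgroup that is not semiregular has at most two orbits. In a digraph it may have arbitrarily many, and one needs a permutation without fixed points on all of them at once. Our first theorem overcomes this difficulty.

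\begin{theorem}\label{main}
Let $\G$ be a finite connected digraph with at least two vertices, and let $G\leq\Aut(\G)$ be vertex-transitive. Suppose that the stabilizer $G_v$ is primitive on $\G^+(v)$, or is quasiprimitive on each of $\G^+(v)$ and $\G^-(v)$. Then $\G$ has a semiregular automorphism.
\end{theorem}

The automorphism cannot always be found in $G$, even for out-valency three \cite[Theorem~1.2]{GMPV}.

\begin{cor}\label{cor}
Let $d$ be a prime or $d=4$. Every finite arc-transitive digraph of out-valency $d$, and every finite vertex- and edge-transitive graph of valency $2d$, has a semiregular automorphism.
\end{cor}

Freedman and Lee also ask for the least valency, or out-valency, of a counterexample \cite[Problem~1.8(6)]{FL}. By \cite{MS,DMMN,GMPV}, the first candidates are valency five and out-valency four. To state our result on these cases we need a notion from~\cite{CPZ}. The {\em arc-type} of a vertex-transitive graph $\G$ lists the orbit lengths of $\Aut(\G)_v$ on the neighbours of $v$, with two distinct paired orbits enclosed in parentheses.

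\begin{theorem}\label{five}
Let $\G$ be a finite connected vertex-transitive graph of valency five, or digraph of out-valency four, and let $A=\Aut(\G)$. Then either $\G$ has a semiregular automorphism or all of the following hold.
\begin{enumerate}
\item[$(1)$] $A_v$ has an orbit of length $3$ on $\G^+(v)$.
\item[$(2)$] $A=V\rtimes Q$, where $V$ is an elementary abelian $3$-group and $Q$ is a $2$-group.
\item[$(3)$] Some subgroup of index $2$ in $A$ contains all vertex-stabilizers and all involutions.
\item[$(4)$] If $\G$ is a graph of valency five, then some edge is reversed by no involution of $A$. Moreover, either $\G$ has arc-type $3+2$ and order divisible by $2^73^3$, or it has arc-type $3+(1+1)$ and order divisible by $2^93^4$.
\end{enumerate}
\end{theorem}

Previously known results leave four of the twelve arc-types of valency five, and Theorem~\ref{five} removes two of them, $4+1$ and $3+1+1$. It falls short of a full solution of \cite[Problem~1.8(6)]{FL}: we do not know whether a graph or digraph satisfying (1)--(4) can fail to have a semiregular automorphism.

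\section{Preliminaries}

From now on, groups are finite, and digraphs are finite and connected, with at least two vertices and no loops or multiple arcs. Connectedness is no restriction in Corollary~\ref{cor}, since one may treat the components separately.

\subsection{Definitions and notation}

We write $\G^+(v)$ and $\G^-(v)$ for the sets of out- and in-neighbours of $v$. Two vertices are {\em adjacent} if an arc joins them in either direction. For a partition $\mb$ of the vertices, $\G_\mb$ is the simple graph on $\mb$ in which two distinct blocks are adjacent when they contain adjacent vertices. If $\mb$ consists of the orbits of a group $N$, we write $\G_N$. The largest normal $p$-subgroup of $G$ is denoted by $O_p(G)$. Elementary abelian groups are often written additively. A permutation of prime order is semiregular exactly when it has no fixed point.

\subsection{Vertex-stabilizers}

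The following facts are standard (compare \cite[Section~2]{GMPV}).

\begin{prop}\label{basic}
Let $G\leq\Aut(\G)$ be vertex-transitive.
\begin{enumerate}
\item[$(1)$] If $Y\unlhd G$, then each prime dividing $|Y_v|$ divides the order of the group induced by $Y_v$ on $\G^+(v)$.
\item[$(2)$] If subgroups $Y_v\leq G_v$ satisfy $Y_v\leq Y_w$ for every arc $(v,w)$, then they are all trivial.
\item[$(3)$] If $G_v$ has prime-power order, or some prime divides $|G|$ but not $|G_v|$, then $G$ contains a semiregular element.
\end{enumerate}
\end{prop}

Indeed, (1) and (2) follow from the strong connectedness of $\G$. For (3), take an element of prime order not dividing $|G_v|$, or, if $G$ is a $p$-group, a central element of order $p$.

\subsection{Simple groups}

The next result depends on the classification of finite simple groups.

\begin{prop}{\rm\cite[Theorem~1.3]{G}}\label{classes}
If a non-abelian simple group $T$ has a proper subgroup meeting every $\Aut(T)$-class of elements of prime order in $T$, then $T$ is $A_6$, $M_{11}$, $\PO_8^+(2)$ or $\PO_8^+(3)$.
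\end{prop}

The information we need on these four groups can be read from their maximal subgroups and conjugacy classes in \cite{Atlas}.

\begin{prop}\label{atlas}
Let $T$ be one of these groups, and let $R<T$ have order divisible by every prime divisor of $|T|$.
\begin{enumerate}
\item[$(1)$] If $T=A_6$, then $R\cong A_5$ meets exactly one of the two classes of elements of order $3$. The action of $T$ on the $6$ cosets of $R$ is $2$-transitive, and $T=RR'$ if $R'\cong A_5$ is not conjugate to $R$.
\item[$(2)$] If $T=M_{11}$, then $\Out(T)=1$ and $R\cong{\rm PSL}(2,11)$ is unique up to conjugacy. The action on its $12$ cosets is $2$-transitive. Each of the two classes of elements of order $11$ in $T$ meets $R$ in one $R$-class.
\item[$(3)$] If $T=\PO_8^+(2)$ or $\PO_8^+(3)$, then $25\nmid|R|$ and $T$ has three classes of elements of order $5$, all rational. Thus $R$ meets exactly one of them. Also, $9\nmid|\Out(T)|$, and $T$ has an outer automorphism of order $3$.
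\end{enumerate}
\end{prop}

We also use Scott's lemma \cite[p.~328]{S}: a subdirect product of copies of a non-abelian simple group is a direct product of full diagonal subgroups with disjoint supports.

\section{Abelian normal subgroups with a cycle quotient}

In this section $G\leq\Aut(\G)$ is vertex-transitive and $N\neq1$ is an elementary abelian normal $p$-subgroup of $G$. Thus $N_v$ depends only on the orbit $v^N$. We build automorphisms by letting different elements of $N$ act on different orbits, as is done with $2$-closures in \cite[Section~5]{Seven}.

\begin{lem}\label{glue}
Suppose that elements $n_v\in N\setminus N_v$ are given, depending only on $v^N$, such that $n_v-n_w\in N_v+N_w$ for all arcs $(v,w)$. Then $v\mapsto v^{n_v}$ is a semiregular automorphism of $\G$.
\end{lem}

\demo The map is a permutation of order $p$ without fixed points. Given an arc $(v,w)$, write $n_v-n_w=a+b$ with $a\in N_v$ and $b\in N_w$. The map agrees on both $v$ and $w$ with the automorphism $n_v-a=n_w+b$. \qed

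The following lemma is familiar for the digraphs classified by Praeger~\cite{P}; see \cite{GMPV,GV,V} for such cases. Here the valency is arbitrary.

\begin{lem}\label{cycle}
Let $\mb$ be a $G$-invariant partition into unions of $N$-orbits such that $N_v$ is constant on each block. If $\G_\mb$ has valency at most $2$, then $\G$ has a semiregular automorphism.
\end{lem}

\demo Order the blocks cyclically so that arcs join only equal or consecutive blocks, and merge consecutive blocks with the same stabilizer $N_v$. If one block remains, then $N$ is semiregular. Otherwise we have blocks $B_0,\ldots,B_{r-1}$, $r\geq2$, with stabilizers $U_0,\ldots,U_{r-1}$. Extend these periodically to $U_i$, $i\in\mz$. Then $U_{i-1}$ and $U_i$ are distinct and have equal order.

Call a sequence $s$ with $s(i)\in N/U_i$ {\em admissible} if $s(i)$ and $s(i+1)$ agree modulo $U_i+U_{i+1}$ for all $i\in\mz$. Sums of admissible sequences are admissible. If $s$ is admissible and $s(k)=0$, then replacing all terms after the $k$th by $0$ preserves admissibility.

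For each $i$ there is a finitely supported admissible sequence whose first non-zero term is at $i$. Indeed, take $n\in U_{i-1}\setminus U_i$, place its images at $i,\ldots,i+r-2$, and place $0$ elsewhere. Among all such sequences choose $s_i$ with last non-zero position $e(i)$ as small as possible. Make the choices so that $s_{i+r}$ is the shift of $s_i$. Then $s=\sum_{i\in\mz}s_i$ is well defined, admissible and $r$-periodic.

Suppose that $s(k)=0$. Let $I=\{i\mid i\leq k\leq e(i)\}$, which contains $k$. Put $j=\min I$ and $t=\sum_{i\in I}s_i$. Then $t(k)=s(k)=0$, while the first non-zero term of $t$ is at $j$. Truncating $t$ at $k$ gives an admissible sequence that starts at $j$ and ends before $k\leq e(j)$. This contradicts the choice of $s_j$.

So $s$ has no zero term, and Lemma~\ref{glue} applies with $n_v$ a fixed representative of $s(i)$ for $v\in B_i$. \qed

\section{Locally primitive and quasiprimitive digraphs}

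This section is devoted to Theorem~\ref{main} and its corollary.

\medskip
\f{\bf Assumption~I.}\ The pair $(\G,G)$ is a counterexample to Theorem~\ref{main} with the fewest vertices, and $N$ is a minimal normal subgroup of $G$.
\medskip

Since $N$ is not semiregular, $N_v$ acts non-trivially, and hence transitively, on $\G^+(v)$. In particular, $|\G^+(v)|\geq2$. We can therefore label the $N$-orbits $\Omega_i$ $(i\in\mz_r,\ r\geq1)$ so that every arc goes from some $\Omega_i$ to $\Omega_{i+1}$, and for each $i$ these arcs form one $N$-orbit. The group $G$ rotates the $\Omega_i$, so an element fixing a vertex fixes each of them. Fix $\tau\in G$ with $\Omega_i^\tau=\Omega_{i+1}$ for all $i$.

By Lemma~\ref{cycle}, $N$ is non-abelian. Write $N=T_1\times\cdots\times T_k$, where each $T_j$ is a copy of a simple group $T$.

\begin{lem}\label{faithful}
$N$ is faithful on each $\Omega_i$, and $C_G(N)=1$.
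\end{lem}

\demo Let $N_i$ be the kernel of $N$ on $\Omega_i$, and suppose that $N_0\neq1$. The $N_i$ are permuted cyclically by $\tau$ and have trivial intersection. So $r\geq2$ and $N_0\neq N_1$. Hence $N_0$ is non-trivial on $\Omega_1$, and so on $\G^+(v)$ for each $v\in\Omega_0$. As $N_0\unlhd G_v$, the set $\G^+(v)$ is an $N_0$-orbit. It follows that the distinct out-neighbourhoods partition the vertices of $\G$.

Define $\G'$ on the set of out-neighbourhoods by drawing, for each vertex $v$ of $\G$, an arc from the part containing $v$ to the part $\G^+(v)$. Then $\G$ is the line digraph of $\G'$, and $\G'$ has no loops since $r\geq2$. If $\G'$ had multiple arcs, cycling each class of parallel arcs would give a semiregular automorphism of $\G$. Thus $\G'$ is a smaller digraph on which $G$ is faithful and vertex-transitive.

Take $v\in\Omega_0$ and $w\in C=\G^+(v)$. The arcs of $\G'$ leaving $C$ are the elements of $C$, and those entering $C$ are the elements of $B=\G^-(w)$. If $G_v$ is primitive on $C$, then so is its overgroup $G_C$. If both local actions of $G$ on $\G$ are quasiprimitive, then $N_1$ is transitive on $B$, by the argument above. Hence $G_C=N_1G_v=N_0G_w$. So $G_C$ induces the same group as $G_v$ on $C$, and the same group as $G_w$ on $B$.

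In either case $(\G',G)$ satisfies the hypothesis of Theorem~\ref{main}. By minimality, $\G'$ has an automorphism of prime order fixing no vertex. It fixes no arc, so it is semiregular on $\G$, a contradiction. Thus $N_0=1$.

Now suppose that $N'\leq C_G(N)$ is a minimal normal subgroup of $G$. Each of $N$ and $N'$ is generated by its vertex-stabilizers, and so fixes every orbit of the other. Hence $N'$ is transitive on $v^N$, and $N_v$ fixes $v^N$ pointwise. This contradicts $N_0=1$. \qed

Let $R_j(v)$ be the projection of $N_v$ to $T_j$.

\begin{lem}\label{proper}
$R_j(v)\neq T_j$ for all $j$ and $v$.
\end{lem}

\demo Put $Y_v=\prod_j(T_j\cap N_v)\unlhd G_v$. These subgroups are conjugate in $G$, and they are non-trivial because $T_1$ is not semiregular. If $Y_v$ fixes $w$, then $Y_v\leq Y_w$. So by Proposition~\ref{basic}(2), $Y_v$ is non-trivial, and hence transitive, on $\G^+(v)$. By Lemma~\ref{faithful}, no $T_j$ lies in $N_v$, so $T$ is not a composition factor of $Y_v$.

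Suppose that $J(v)=\{j\mid R_j(v)=T_j\}$ is non-empty. Let $D=\prod_{j\in J(v)}T_j$ and $S_v=N_v\cap D\unlhd G_v$. By Scott's lemma, the projection of $N_v$ to $D$ is isomorphic to $T^\ell$ with $\ell\geq1$. Its quotient by $S_v$ is also a quotient of the projection of $N_v$ to $\prod_{j\notin J(v)}T_j$, which has no composition factor $T$. Hence $S_v\cong T^\ell$ is the whole projection to $D$.

If $S_v$ fixes $w$, then $J(v)\subseteq J(w)$, so $J(v)=J(w)$ and $S_v\leq S_w$. As before, $S_v$ is transitive on $\G^+(v)$. For $j\in J(v)$, the proper subgroup $T_j\cap N_v$ is normal in $T_j$, and so is trivial. Thus $Y_v$ and $S_v$ commute. Two commuting transitive permutation groups are regular and isomorphic. This is impossible here, since only one of the two induced groups has $T$ as a composition factor. \qed

\begin{lem}\label{product}
If $T$ is $A_6$ or $M_{11}$ and every $R_j(v)$ is as in Proposition~$\ref{atlas}$, then $N_v\neq R_1(v)\times\cdots\times R_k(v)$.
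\end{lem}

\demo Suppose otherwise, and let $\Delta$ be a set of size $6$ or $12$, respectively. For each $j$ and each conjugacy class of subgroups $R<T_j$ as in Proposition~\ref{atlas}, fix an action of $T_j$ on $\Delta$ with point-stabilizers in that class. Using these actions, identify each $\Omega_i$ with $\Delta^k$.

The arcs from $\Omega_i$ to $\Omega_{i+1}$ then form a product of $k$ relations on $\Delta$, the $j$th being a $T_j$-orbit. By Proposition~\ref{atlas}, this relation is equality or inequality if the two actions of $T_j$ coincide, and is $\Delta\times\Delta$ otherwise. So a $|\Delta|$-cycle, applied to every coordinate of every $\Omega_i$, is a semiregular automorphism of $\G$, a contradiction. \qed

\f{\bf Proof of Theorem~\ref{main}}\ We keep Assumption~I. The first step is the argument with diagonal elements from \cite{G,GX}. If some $R_j(v)$ misses the $\Aut(T)$-class of an element $t$ of prime order, then no $G$-conjugate of $(t,\ldots,t)$ lies in $N_v$, and this element is semiregular. So by Lemma~\ref{proper}, $T$ is one of the four groups in Proposition~\ref{classes}, and Proposition~\ref{atlas} applies to every $R_j(v)$.

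\medskip
\f{\bf Case~1}\ $T=M_{11}$.

Take $v\in\Omega_0$. By Lemma~\ref{product} and Scott's lemma, there are $a\neq b$ such that $N_v$ projects to the graph of an isomorphism $R_a(v)\to R_b(v)$. Let $\mathcal C$ be the set of the three classes of elements $t\in T$ with $t^{11}=1$. The isomorphism induces a permutation $\varepsilon$ of $\mathcal C$ fixing $\{1\}$, so $\varepsilon^2=1$. Since $\Out(T)=1$, conjugation by $\tau$ permutes the coordinates of $N$ without changing the classes of their entries. Hence, if $x\in N$ has entries in classes $c(1),\ldots,c(k)\in\mathcal C$ and fixes a vertex of $\Omega_i$, then
\begin{equation}\label{eq}
c(b^{\tau^i})=\varepsilon\bigl(c(a^{\tau^i})\bigr).
\end{equation}

We choose $c$ so that (\ref{eq}) fails for every $i$. If $a$ and $b$ lie in different $\langle\tau\rangle$-orbits, take $\{1\}$ on the orbit of $a$ and a non-trivial class elsewhere. Otherwise the pairs $\{a^{\tau^i},b^{\tau^i}\}$ form a graph of maximum valency at most $2$. Each neighbour forbids just one of the three classes, so $c$ can be chosen greedily. The resulting $x$ is semiregular, a contradiction.

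\medskip
\f{\bf Case~2}\ $T=A_6$, $\PO_8^+(2)$ or $\PO_8^+(3)$.

Let $(p,m)=(3,2)$ if $T=A_6$, and $(p,m)=(5,3)$ otherwise. Let $\mathcal D$ be the set of the $m^k$ tuples $(c_1,\ldots,c_k)$, where $c_j$ is a class of elements of order $p$ in $T_j$. The {\em type} of $v$ is the unique tuple in $\mathcal D$ with $c_j\cap R_j(v)\neq\emptyset$ for all $j$. The map sending a vertex to its type is $G$-equivariant and constant on $N$-orbits.

Every tuple must be a type, since otherwise an element of $c_1\times\cdots\times c_k$ is semiregular. So $\tau$ induces an $m^k$-cycle on $\mathcal D$. This permutation belongs to $S_m\wr S_k$, in which an element of $m$-power order has order at most $mk$. Hence $k\leq2$ if $m=2$, and $k=1$ if $m=3$.

Suppose that $T=A_6$. As $T_1$ is not semiregular, $N_v$ meets some $T_j$ non-trivially. Since $k\leq2$ and the $R_j(v)$ are simple, $N_v$ is their direct product, contrary to Lemma~\ref{product}.

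So $m=3$ and $k=1$, and $T\leq G\leq\Aut(T)$ by Lemma~\ref{faithful}. Since $G/T$ is transitive on $\mathcal D$ and $9\nmid|\Out(T)|$, the group $G$ contains a Sylow $3$-subgroup of $\Aut(T)$. Thus there is $\theta\in G\setminus T$ of order $3$. The kernel of $G/T$ on $\mathcal D$ has order prime to $3$, so $\theta$ fixes no type. Hence $\theta$ is semiregular, a final contradiction. \qed

\f{\bf Proof of Corollary~\ref{cor}}\ A transitive group of degree $d$ is primitive or a $2$-group. So the claim for digraphs follows from Theorem~\ref{main} and Proposition~\ref{basic}. A vertex- and edge-transitive graph of valency $2d$ either is arc-transitive, in which case \cite{GV,V} apply, or is the underlying graph of an arc-transitive digraph of out-valency $d$. \qed

\section{Valency five and out-valency four}

We now turn to Theorem~\ref{five}. The following hypothesis replaces Assumption~I.

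\medskip
\f{\bf Assumption~II.}\ $\G$ is a vertex-transitive graph of valency five or digraph of out-valency four, $A=\Aut(\G)$, and every element of prime order in $A$ fixes a vertex.

\begin{lem}\label{three}
$A$ is a solvable $\{2,3\}$-group, $|A_v|$ is even, and $A_v$ has an orbit of length $3$ on $\G^+(v)$.
\end{lem}

\demo By Theorem~\ref{main}, $A_v$ induces no $5$-cycle on $\G^+(v)$. By Proposition~\ref{basic}, $A$ is a $\{2,3\}$-group and the induced group has order divisible by $6$. So $A$ is solvable by Burnside's theorem. If there is no orbit of length $3$, then $A_v$ acts as the alternating or symmetric group on an orbit of length $4$. By Theorem~\ref{main}, $\G$ is then a graph of valency five. For a minimal normal subgroup $N$ of $A$, the group $N_v\neq1$ is transitive on this orbit. Thus $\G_N$ has valency at most $2$, contrary to Lemma~\ref{cycle}. \qed

Call the arcs corresponding to this orbit {\em red}, and the other arcs {\em blue}. The red out-neighbours of $v$ form its {\em out-triple}, and the red in-neighbours form its {\em in-triple}. Both are $A_v$-orbits, and they coincide if $\G$ is a graph. A vertex has at most two blue neighbours, and $A_v$ fixes them unless $\G$ is a graph of arc-type $3+2$.

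\subsection{Normal $2$-subgroups}

We begin with a fact about linear recurrences. Its case $q=3$ is close to an observation in the proof of the main theorem of \cite[Section~3]{GMPV}.

\begin{lem}\label{seq}
Let $\{p,q\}=\{2,3\}$, and let $U$ be a non-zero shift-invariant space of sequences $\mz\to\mf_q$ with a common period $2^a3^b$. Then some member of $U$ has no two consecutive zeros.
\end{lem}

\demo A minimal shift-invariant subspace of $U$ consists of all solutions of the recurrence given by an irreducible polynomial $g$ whose roots have $p$-power order. If $\deg g\leq2$, any non-zero solution will do.

The order of $3$ modulo $2^e$ is $2^{e-2}$ for $e\geq3$, and that of $2$ modulo $3^e$ is $2\cdot3^{e-1}$. So if $\deg g>2$, then $g(x)=g_0(x^h)$, where $h>1$ is a power of $p$ and $g_0$ is the minimal polynomial of a generator $\theta$ of $\mf_{q^2}^*$. The solutions are given by $u_{j+ht}={\rm Tr}(\alpha_j\theta^t)$ for $0\leq j<h$, with arbitrary $\alpha_j\in\mf_{q^2}$.

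Choose $\alpha_j$ so that $u_{j+ht}=0$ exactly when $t\equiv c_j\pmod{q+1}$, where $c_j=0$ for even $j$ and $c_j=1$ for odd $j$. Two consecutive zeros would force $c_{h-1}+1\equiv0\pmod{q+1}$. But $c_{h-1}=1$ if $q=3$, and $c_{h-1}=0$ if $q=2$. \qed

\begin{lem}\label{twostep}
Let $\G$ be a graph of arc-type $3+2$, let $\{p,q\}=\{2,3\}$, and suppose that $P=O_p(A)\neq1$. Then the neighbours of $v$ in the $A_v$-orbit of length $q$ lie in distinct $P$-orbits, and $A/P$ is unfaithful on the set $\Sigma$ of $P$-orbits.
\end{lem}

\demo We speak of $p$-neighbours and $q$-neighbours according to the length of their $A_v$-orbit. Let $N\leq Z(P)$ be minimal normal in $A$. Since $P_v\unlhd A_v$, it fixes the $q$-neighbours of $v$. As $P_v\neq1$, it is transitive on the $p$-neighbours. The stabilizer $N_v$ is constant on $P$-orbits and is shared by $q$-neighbours. By Lemma~\ref{cycle}, $\G_P$ has valency at least $3$. Since $q$ is prime, the first claim follows. Thus each $x\in\Sigma$ has $q$ distinct $q$-neighbours and one $p$-neighbour $x'$, possibly equal to $x$.

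Suppose that $A/P$ is faithful on $\Sigma$, and let $E=M/P$ be a minimal normal subgroup of it. Then $E$ is an elementary abelian $q$-group. Each non-trivial element of $E$ lifts to an element of order $q$, and so fixes a point of $\Sigma$. Hence $E_x=E_{x'}\neq1$. By connectedness, $E_x$ moves the $q$-neighbours of $x$, and so is transitive on them. Therefore $\G_M$ has valency at most $2$.

If the $E$-orbits have length $q$, then each of them is the set of $q$-neighbours of a point. In that case $N_v$ is constant on $M$-orbits, contrary to Lemma~\ref{cycle}. So $|E:E_x|\geq q^2$.

Let $y$ be a $q$-neighbour of $x$, take $\tau\in A/P$ with $x^\tau=y'$, and put $W_i=(E_x)^{\tau^i}$. The union of the $E$-orbits of all $x^{\tau^i}$ and $y^{\tau^i}$ is closed under adjacency, so it is $\Sigma$. As $E_y=W_1$, the $W_i$ are all the point-stabilizers, and they cover $E$. Also $|W_0:W_0\cap W_1|=q$, so some linear form $\lambda\neq0$ on $E$ vanishes on $W_0+W_1$. If $e\in W_j$, then the sequence $i\mapsto\lambda(e^{\tau^{-i}})$ vanishes at $j-1$ and $j$. The space of these sequences contradicts Lemma~\ref{seq}. \qed

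\begin{lem}\label{O2}
$O_2(A)=1$.
\end{lem}

\demo Suppose that $P=O_2(A)\neq1$. Then $P_v\neq1$ fixes the out-triple of $v$ pointwise, so $\G$ has arc-type $3+2$. Let $Y$ be the kernel of $A$ on the $P$-orbits. By the first claim of Lemma~\ref{twostep}, $Y_v$ also fixes the out-triple pointwise, and so is a $2$-group. Hence $Y=PY_v=P$, contrary to the second claim. \qed

\subsection{The kernel of a normal quotient}

\f{\bf Assumption~III.}\ $N$ is a minimal normal subgroup of $A$, $L$ is the kernel of $A$ on the $N$-orbits, and $K$ is a Sylow $2$-subgroup of $L$.
\medskip

By Lemma~\ref{O2}, $N$ is an elementary abelian $3$-group, central in $O_3(A)$. The group $N_v\neq1$ fixes the blue neighbours of $v$, and so is transitive on its out-triple. Since $|N_v:N_v\cap N_w|=|N_w:N_v\cap N_w|$, it is also transitive on the in-triple.

\begin{lem}\label{split}
$K$ is non-trivial, elementary abelian and faithful on $N$. Moreover, $L=V\rtimes K$ and $A=V\rtimes Q$, where $V$ is an elementary abelian $3$-group and $Q=N_A(K)$ is a $2$-group.
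\end{lem}

\demo Each triple of $v$ lies in one $N$-orbit, which $A_v$ fixes. Applying Proposition~\ref{basic}(1) to $\G_N$ gives two facts:
\begin{enumerate}
\item[(a)] $A_v/L_v$ is a $2$-group;
\item[(b)] if $N\leq Y\unlhd A$ and $Y_v$ fixes the blue neighbours of $v$, then $Y_v\leq L$.
\end{enumerate}
Also, $L_v$ fixes the blue neighbours of $v$. For arc-type $3+2$ this follows from Lemma~\ref{twostep} with $p=3$.

The group $L$ normalizes every $N_v$. For a red arc $(v,w)$, the subgroup $N_v\cap N_w$ is the kernel of $N_v$ on the out-triple. Let $\sigma_v:L\to\{\pm1\}$ give the action of $L$ on $N_v/(N_v\cap N_w)\cong\mz_3$, and put $V=\bigcap_v\ker\sigma_v$. Then $N\leq V\unlhd A$. On the out-triple, $V_v$ commutes with a $3$-cycle. So $V_v$ is a $3$-group by Proposition~\ref{basic}(1), and so is $V=NV_v$. Hence $L=V\rtimes K$, and $K$ is elementary abelian and faithful on $N$. By (a) and Assumption~II, every element of order $3$ in $A$ lies in $V$.

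We show that $K\neq1$. If $\G$ does not have arc-type $3+2$, then $A_v\leq L$ by (b), and $|A_v|$ is even. Otherwise let $Y$ be the kernel of $A$ on the $O_3(A)$-orbits. By Lemma~\ref{twostep} and (b), $Y_v\leq L$ and $Y=O_3(A)Y_v>O_3(A)$. So $|L|$ is again even.

Since $V\leq O_3(A)$ centralizes $N$, each element of $V$ acts on $v^N$ as an element of $N/N_v$. This embeds $V$, compatibly with the action of $K$, in a direct product of groups $N/N_v$. In particular, $V$ is elementary abelian. The subgroup $C_N(K)=C_N(L)$ is normal in $A$ and proper in $N$, so it is trivial. By coprime action, $K$ centralizes no non-trivial element of $N/N_v$, and hence $C_V(K)=1$. The Frattini argument gives $A=VQ$, and $V\cap Q=C_V(K)=1$. Finally, $Q$ has no element of order $3$, so it is a $2$-group. \qed

Write $N=\bigoplus_{\chi\in X}N_\chi$, where $X$ is the set of characters of $K\cong L/V$ occurring in $N$ and the $N_\chi$ are the eigenspaces. The group $A$ acts on $X$ through $Q$, and it is transitive because $N$ is minimal normal.

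\begin{lem}\label{signs}
$K$ induces on $N$ all the maps that act as $\pm1$ on each $N_\chi$. Furthermore, if $g\in A$ fixes a vertex or satisfies $g^2\in L$, then $g$ fixes a member of $X$.
\end{lem}

\demo Let $F$ be the set of vertices fixed by $K$. Each $N$-orbit meets $F$, as it has odd length. It does so exactly once, as $K$ centralizes no non-trivial element of $N/N_v$. For $u\in F$, the blue neighbours of $u$ lie in $F$, and so does a vertex of the out-triple, which is an $N_u$-orbit. Hence every arc has the form $(u,w)^n$, with $(u,w)$ an arc inside $F$ and $n\in N$.

Let $\varepsilon$ act as $\pm1$ on each $N_\chi$. It preserves every $K$-invariant subgroup of $N$. So $u^n\mapsto u^{\varepsilon(n)}$ $(u\in F,\ n\in N)$ is a well-defined automorphism of $\G$ lying in $L$. These automorphisms form a $2$-group containing $K$, which must equal $K$.

If $g$ fixes $v$, then it fixes $\sigma_v|_K\in X$. Suppose that $g^2\in L$ and that $g$ fixes no member of $X$. Write $g\in Vt$ with $t\in Q$. Then $t^2\in K$, and $t$ pairs off the members of $X$. The element $t^2$ has the same sign on both members of each pair, so $t^2=k^tk$ for some $k\in K$. Then $tk$ is an involution. It fixes a vertex, and therefore a member of $X$, a contradiction. \qed

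Let $\mb$ be the finest partition into unions of $N$-orbits for which blue neighbours lie in the same block. It is $A$-invariant, and $N_v$ is constant on its blocks. So $\G_\mb$ has valency at least $3$, by Lemma~\ref{cycle}.

\begin{lem}\label{X}
$|X|\geq2$.
\end{lem}

\demo Suppose that $|X|=1$, so that $|K|=2$. If $Q$ has a normal subgroup $\mz_2^2$, then it has an elementary abelian normal subgroup $Z>K$ of order $4$. An involution in $Z\setminus K$ fixes a vertex, so $Z$ fixes an $N$-orbit. As $Q$ is transitive on the $N$-orbits, $Z\leq L\cap Q=K$, a contradiction.

Hence $Q$ is cyclic, dihedral, semidihedral or generalized quaternion \cite[Theorem~5.4.10]{Gor}. So $Q$ has a cyclic subgroup $C\geq K$ of index at most $2$ such that every element of $Q\setminus C$ inverts $C/K$.

Let $(v,w)$ be a red arc, choose $s\in Q$ mapping $v^N$ to $w^N$, and let $H\geq K$ be the stabilizer in $Q$ of the block of $\mb$ containing $v$. The neighbours of this block correspond to right cosets of $H$ in $HsH\cup Hs^{-1}H$. If $H\leq C$, then $H\unlhd Q$ and this set is $Hs\cup Hs^{-1}$. Otherwise $Q=HC$, and replacing $s$ by an element of $Hs\cap C$ gives the same conclusion. Thus $\G_\mb$ has valency at most $2$, a contradiction. \qed

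Since $N_v$ is $K$-invariant, it is the direct sum of the spaces $N_{v,\chi}=N_v\cap N_\chi$. Let $d_\chi(v)$ be the codimension of $N_{v,\chi}$ in $N_\chi$, and put $d=\sum_\chi d_\chi(v)$. The $N$-orbits have length $3^d$.

\begin{lem}\label{codim}
For each $v$ there is $\chi$ with $d_\chi(v)\geq2$. Furthermore, $d\geq3$.
\end{lem}

\demo Suppose that all $d_\chi(v)\leq1$ for one vertex, and hence for every vertex. Choose $n_{v,\chi}\in N_\chi$, depending only on $\chi$ and $N_{v,\chi}$, and lying outside $N_{v,\chi}$ when that subspace is proper. For any $v$ and $w$, either $N_{v,\chi}=N_{w,\chi}$ or $N_{v,\chi}+N_{w,\chi}=N_\chi$. So the elements $n_v=\sum_\chi n_{v,\chi}$ satisfy Lemma~\ref{glue}, a contradiction.

If $d=2$, then each $v$ has a unique $\chi(v)$ with $d_{\chi(v)}(v)=2$, and its other codimensions are $0$. Along an arc, each $d_\chi$ changes by at most $1$. Hence $\chi(v)$ is constant, and so is fixed by $A$. This contradicts Lemma~\ref{X} and the transitivity of $A$ on $X$. \qed

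\subsection{Proof of Theorem~\ref{five}}

Suppose that $\G$ has no semiregular automorphism. Parts (1) and (2) follow from Lemmas~\ref{three} and \ref{split}.

By Lemma~\ref{X}, the stabilizer in $Q$ of a member of $X$ lies in a maximal subgroup $Q_0$, which is normal of index $2$. Then $A_0=VQ_0$ contains every element that fixes a member of $X$. By Lemma~\ref{signs}, it contains all vertex-stabilizers and every $g$ with $g^2\in L$. This proves (3), and shows that $A_0$ has two orbits on the vertices.

Now let $\G$ be a graph of valency five. Some edge joins the two $A_0$-orbits. It is reversed by no $g$ with $g^2\in L$, and in particular by no involution.

The subgroups $N_v$ have index $3^d$ and cover $N$, so $|\mb|>3^d$. The red edges leaving an $N$-orbit all lead to one $N$-orbit. As $\G_\mb$ has valency at least $3$, each block therefore contains at least three $N$-orbits. Both $|\mb|$ and the number of $N$-orbits in a block are powers of $2$, since $Q$ is transitive on the $N$-orbits. As $d\geq3$, the order of $\G$ is divisible by $32\cdot4\cdot3^3=2^73^3$.

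Finally, suppose that the arc-type is not $3+2$. Then $A_v\leq L$ by fact (b) in the proof of Lemma~\ref{split}, so every automorphism reversing an edge has its square in $L$. Hence an edge $\{v,w\}$ between the two $A_0$-orbits is reversed by no automorphism. It must be blue, and the arc-type is $3+(1+1)$.

An element $g$ with $v^g=w$ normalizes $N_v=N_w$. It lies outside $A_0$, so it fixes no member of $X$. By Lemma~\ref{codim}, $d_\chi(v)\geq2$ for at least two characters $\chi$. Thus $d\geq4$ and $|\mb|\geq128$, and the order of $\G$ is divisible by $128\cdot4\cdot3^4=2^93^4$. This proves (4). \qed

\end{document}
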